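\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\spn}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[H\"older regularity for inf+sup operators]{Nonlocal degenerate Isaacs operators with separated controls: a characterization of H\"older regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $\sup_\mu L_\mu u+\inf_\nu L_\nu u=f$, where the two controls range over arbitrary bounded families of symmetric stable operators of order $2s$. Neither ellipticity nor rotation invariance is assumed. For every $s\in(0,1)$ we give a necessary and sufficient condition for interior H\"older estimates, and we characterize the best exponent up to $\min\{1,2s\}$. When the condition fails, bounded solutions have no common modulus of continuity. A Liouville theorem follows.
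\end{abstract}

\maketitle

\section{Introduction and main results}

The regularity theory for fully nonlinear nonlocal equations that began with Caffarelli and Silvestre \cite{CS} assumes that each linear operator entering the equation diffuses in all directions. The kernels may be very rough \cite{SS}, and for linear equations the L\'evy measure may be singular \cite{BC,RS}, but it is not allowed to live on a proper subspace.

For second order equations, some models without this assumption are well understood. Solutions of $\sum_i a_i\lambda_i(D^2u)=f$, with $a_i\geq0$, are H\"older continuous if both extreme weights are positive \cite{FV,FG}. Caneti and Ferrari \cite{CF} recently proved that $a_1+a_N>0$ is necessary and sufficient for interior Lipschitz regularity. This covers the truncated Laplacians of \cite{BGI}.

Nonlocal models of this kind are built from the directional operators
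\[
\I_\xi u(x)=\int_0^{\infty}\frac{u(x+\tau\xi)+u(x-\tau\xi)-2u(x)}{\tau^{1+2s}}\,d\tau,\qquad \xi\in\Sph,\quad s\in(0,1),
\]
see \cite{BGT,DQR,RR}. Birindelli, Galise and Schiera \cite{BGSc} proved $C^{0,2s-1}$ regularity for the homogeneous Dirichlet problem for $\sup_\xi\I_\xi$ in uniformly convex domains, when $s>\frac12$. Birindelli, Galise and Sire \cite{BGSi} proved interior H\"older estimates for $\inf_\xi\I_\xi+\sup_\xi\I_\xi$ when $s$ is close to $1$. They pointed out that the question is in general open for operators which do not see both extremal directions.

Here we answer this question for all operators of the form ``$\inf+\sup$'' and for all orders. Given a finite nonnegative measure $\mu$ on $\Sph$, let $L_\mu u=\int\I_\xi u\,d\mu(\xi)$. We fix two nonempty, weakly compact families $\M,\N$ of such measures and consider
\begin{equation}\label{op}
\F u=\sup_{\mu\in\M}L_\mu u+\inf_{\nu\in\N}L_\nu u .
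\end{equation}
There is no further assumption on the families. The operator of \cite{BGSi} corresponds to $\M=\N=\{\delta_\xi:\xi\in\Sph\}$, and $\N=\{0\}$ gives all Bellman operators. In general $\F$ is degenerate, and neither convex nor concave.

Let $\bar\beta=\min\{1,2s\}$ and $\beta\in(0,\bar\beta)$. We say that $(H_\beta)$ holds if there is a constant $C$ such that
\[
\|u\|_{C^{0,\beta}(B_{1/2})}\leq C\big(\|u\|_{L^\infty(\R^N)}+C_0\big)
\]
for every bounded $u\in C(\R^N)$ satisfying $-C_0\leq\F u\leq C_0$ in $B_1$ in the viscosity sense. By scaling and covering, this gives interior estimates for $\F u=f$ in any domain, with $f$ locally bounded.

The criterion involves only homogeneous solutions of linear inequalities. Denote by $\spn{\mu}$ the linear span of the support of $\mu$, and put $\spn{\M}=\sum_{\mu\in\M}\spn{\mu}$. Let $\dot C^\beta$ be the space of functions on $\R^N$ with finite global H\"older seminorm $[u]_\beta$. Given a subspace $V$, a \emph{profile of degree $\beta$ for $(\M,V)$} is a nonzero, nonnegative function $\Phi\in\dot C^\beta$ which is positively homogeneous of degree $\beta$, is invariant under translations along $V$, and satisfies
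\[
L_\mu\Phi\geq0\quad\text{in $\R^N$, for every $\mu\in\M$.}
\]
We let $\alpha(\M,V)$ be the infimum of the degrees $\beta\in(0,\bar\beta)$ of such profiles, and $\alpha(\M,V)=\bar\beta$ if there is none. This number plays the role of the exponent of a fundamental solution on $\R^N/V$, cf.\ \cite{FQ,BGT}. Informally, it is positive when the controller can steer the process onto $V$.

\begin{theorem}\label{th1}
Let $s\in(0,1)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $(H_\beta)$ holds for some $\beta\in(0,\bar\beta)$.
\item[(ii)] The viscosity solutions of $\F u=0$ in $B_1$ with $\|u\|_{L^\infty(\R^N)}\leq1$ are equicontinuous at the origin.
\item[(iii)] For every $\mu\in\M$ and every $\nu\in\N$,
\[
\alpha\big(\M,\spn{\mu}+\spn{\N}\big)>0\qquad\text{and}\qquad\alpha\big(\N,\spn{\nu}+\spn{\M}\big)>0 .
\]
\end{enumerate}
\end{theorem}

The best exponent is also determined by linear inequalities. We call \emph{reduced solution} a nonconstant function $u$ such that
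\begin{equation}\label{split}
L_\mu u\leq0\leq L_\nu u\quad\text{in $\R^N$, for all $\mu\in\M$ and $\nu\in\N$,}
\end{equation}
and which is invariant along $\spn{\mu_0}+\spn{\nu_0}$ for some $\mu_0\in\M$, $\nu_0\in\N$. Let $\beta^*$ be the infimum of the $\beta\in(0,\bar\beta)$ for which $\dot C^\beta$ contains a reduced solution, and $\beta^*=\bar\beta$ if there is none.

\begin{theorem}\label{th2}
The estimate $(H_\beta)$ holds for $0<\beta<\beta^*$ and fails for $\beta^*<\beta<\bar\beta$. If $\N=\{0\}$, then $\beta^*=\inf_{\mu\in\M}\alpha(\M,\spn{\mu})$.
\end{theorem}

For $s\leq\frac12$ the criterion reduces to linear algebra.

\begin{corollary}\label{cor1}
Consider the condition
\begin{equation}\label{S}
\spn{\mu}+\spn{\N}=\spn{\nu}+\spn{\M}=\R^N\qquad\text{for all $\mu\in\M$, $\nu\in\N$.}
\end{equation}
If \eqref{S} holds, then $\beta^*>0$. If it fails, then $\beta^*\leq(2s-1)_+$. In particular, for $s\leq\frac12$ condition \eqref{S} is necessary and sufficient for a H\"older estimate.
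\end{corollary}

When each control selects a single direction, the answer is explicit for $s>\frac12$ too.

\begin{corollary}\label{cor2}
Let $s>\frac12$, let $D_1,D_2\subset\Sph$ be closed and nonempty, and let
\[
\F u=\sup_{\xi\in D_1}\I_\xi u+\inf_{\xi\in D_2}\I_\xi u .
\]
Then a H\"older estimate holds if and only if $D_1\cup D_2$ spans $\R^N$. In that case $\beta^*\geq2s-1$, with equality whenever \eqref{S} fails.
\end{corollary}

For general measures, spanning is not enough, and $\beta^*$ can take every value in $[0,2s-1]$; see Section \ref{secapp}. The rotation invariant models are special cases. Recall from \cite{BGT} that $\I_k^+u$ and $\I_k^-u$ are the supremum and the infimum of $\sum_{i=1}^k\I_{\xi_i}u$ over orthonormal $k$-frames.

\begin{corollary}\label{cor3}
If $\F=a\I_k^++b\I_m^-$ with $a,b>0$ and $1\leq k,m\leq N$, then $\beta^*=\min\{1,2s\}$. If $\F=\I_k^\pm$ with $k<N$, then $\beta^*=(2s-1)_+$.
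\end{corollary}

Finally, we have the following Liouville theorem.

\begin{theorem}\label{th3}
Assume condition {\rm(iii)} of Theorem \ref{th1}. If $\F u=0$ in $\R^N$ and $|u(x)|\leq C(1+|x|)^\gamma$ for some $\gamma<\beta^*$, then $u$ is constant. In particular, bounded entire solutions are constant.
\end{theorem}

The proofs rest on two facts about entire solutions in $\dot C^\beta$. The first is that the equation splits into the linear inequalities \eqref{split}. This is inspired by Streets and Warren \cite{SW} and Collins \cite{Co}, who used that the convex part of an elliptic ``twisted'' second order operator is a subsolution of the linearized equation. Having neither ellipticity nor smoothness, we work instead with two obstacle problems and a two-point form of Bernstein's method (see \cite{CDV} for that method in the nonlocal setting).

The second fact concerns a pair of points at which the H\"older seminorm is attained, as in the method of Ishii and Lions \cite{IL,BCI}. Such a pair can slide along whole lines, in the directions chosen by each control separately. This nonlocal effect produces a solution depending on fewer variables. We then pass to estimates by blow-up, following \cite{Se,RS}.

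The constants are obtained by compactness. We do not treat the endpoint $\beta=\beta^*$, the case $s=1$, or operators with coupled controls such as the intermediate fractional eigenvalues of \cite{RR}.

\bigskip
\noindent\textbf{Notations.} We write $B_r(x)$ for balls, $B_r=B_r(0)$, $a_+=\max\{a,0\}$, and
\[
\delta(u,x,p)=u(x+p)+u(x-p)-2u(x).
\]
The exponent $\beta$ always lies in $(0,\bar\beta)$, and $\Lambda\geq1$ is an upper bound for $\mu(\Sph)+\nu(\Sph)$ over $\M\times\N$. A mollifier is a nonnegative Schwartz function with integral one.

\section{Preliminaries}

For $A\in C(\Sph)$ set
\[
F^+(A)=\max_{\mu\in\M}\int A\,d\mu,\qquad F^-(A)=\min_{\nu\in\N}\int A\,d\nu,\qquad F=F^++F^-,
\]
and let $\F^\pm$ be the corresponding operators. They are again of the form \eqref{op}. Each of $F^\pm$ and $F$ is nondecreasing, positively homogeneous and $\Lambda$-Lipschitz in the uniform norm.

All sub- and supersolutions below are continuous in $\R^N$ and grow at most like $|x|^\gamma$ for some $\gamma<2s$. We say that $\F u\geq c$ in $\Omega$ if the following holds. Whenever $\overline B_\rho(x)\subset\Omega$ and $\varphi\in C^2(\overline B_\rho(x))$ touches $u$ from above at $x$, one has $F(A)\geq c$, where
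\begin{equation}\label{test}
A(\xi)=\int_0^\rho\frac{\delta(\varphi,x,\tau\xi)}{\tau^{1+2s}}\,d\tau+\int_\rho^\infty\frac{\delta(u,x,\tau\xi)}{\tau^{1+2s}}\,d\tau .
\end{equation}
The inequality $\F u\leq c$ is defined with test functions from below. Changing $u$ into $-u$ interchanges the roles of $\M$ and $\N$.

We use three standard properties, see \cite{BI,CS}. Viscosity inequalities pass to locally uniform limits under a uniform growth bound. A supremum of subsolutions, if continuous and of admissible growth, is a subsolution, and similarly for infima of supersolutions. Adding to $u$ a function $w$ which is $C^2$ in $\Omega$ adds $\I_\xi w(x)$ to \eqref{test}.

Let $P^\mu_t$ be the semigroup generated by $L_\mu$. It is the convolution with a symmetric stable law, whose moments of order less than $2s$ are finite \cite{Sa}. This law is self-similar in $t$. By Fourier inversion it has a continuous density on $\spn{\mu}$, positive at the origin. We also use the Liouville theorem of Ros-Oton and Serra \cite[Theorem 2.1]{RS}: if $\spn{\mu}$ is the whole space, a solution of $L_\mu v=0$ growing at most like $|x|^\beta$, $\beta<\bar\beta$, is constant.

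\begin{lemma}\label{lemlin}
For $u\in\dot C^\beta$ and $c\in\R$ the following are equivalent:
\begin{enumerate}
\item[(a)] $L_\mu u\leq c$ in $\R^N$ in the viscosity sense;
\item[(b)] $L_\mu(u*\phi)\leq c$ pointwise, for every mollifier $\phi$;
\item[(c)] $P_t^\mu u\leq u+ct$ for every $t>0$.
\end{enumerate}
In particular, these inequalities are preserved by convolution with a probability measure having a finite moment of order $\beta$.
\end{lemma}

\begin{proof}
Assume (a). The function $u_j=\inf_w\{u(\cdot+w)+j|w|^2\}$ is a semiconcave supersolution in $\dot C^\beta$. Hence $L_\mu u_j\leq c$ at almost every point, namely wherever $u_j$ is twice differentiable. Since $\delta(u_j,x,p)\leq C_j\min\{|p|^2,|p|^\beta\}$, Tonelli's theorem gives $L_\mu(u_j*\phi)\leq c$. As $u_j\to u$ uniformly, (b) follows. Conversely, (b) implies (a) by stability. The equivalence of (b) and (c) follows from $P_t^\mu v-v=\int_0^tP_\tau^\mu L_\mu v\,d\tau$, applied to $v=u*\phi$.
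\end{proof}

\begin{lemma}\label{lemprof}
If $u\in\dot C^\beta$ is nonconstant, invariant along $V$, and $L_\mu u\geq0$ for all $\mu\in\M$, then there is a profile of degree $\beta$ for $(\M,V)$. In particular $\beta\geq\alpha(\M,V)$.
\end{lemma}

\begin{proof}
Take $\Phi(z)=\sup_{x\in\R^N,\,r>0}r^{-\beta}\big(u(x+rz)-u(x)\big)_+$. This is a supremum of subsolutions, $[\Phi]_\beta\leq[u]_\beta$, and the other properties are clear.
\end{proof}

The next lemma is Perron's method for an obstacle problem.

\begin{lemma}\label{lemenv}
Let $g\in\dot C^\beta$ and $c>0$. Let $\mathcal S$ be the set of continuous $w\geq g$ such that $w-g$ is bounded and $\F w\leq c$ in $\R^N$. Then $\mathcal S$ has a least element $U$. Moreover $U\in\dot C^\beta$ and $\F U\geq c$ in $\{U>g\}$.
\end{lemma}

\begin{proof}
Let $\phi_R$ be a mollifier at scale $R$. Since $|\I_\xi(g*\phi_R)|\leq CR^{\beta-2s}$, we have $g*\phi_R+CR^\beta\in\mathcal S$ for large $R$. Put $U=\inf\mathcal S$. If $w\in\mathcal S$, then $w(\cdot+h)+[g]_\beta|h|^\beta\in\mathcal S$. Thus $[U]_\beta\leq[g]_\beta$, and so $U\in\mathcal S$.

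Suppose that $\varphi$ touches $U$ from above in $\overline B_\rho(x_0)$, at a point $x_0$ where $U>g$, and that $F(A)<c$. We may assume that the contact is strict. Let $\psi_\kappa=\varphi-\kappa$ in $B_\rho(x_0)$ and $\psi_\kappa=U$ elsewhere. By continuity there is $r<\rho$ such that, for all small $\kappa>0$, we have $\F\psi_\kappa<c$ and $\psi_\kappa>g$ in $B_r(x_0)$. For small $\kappa$ the function $\min\{U,\psi_\kappa\}$ equals $U$ outside $B_{r/2}(x_0)$, and therefore belongs to $\mathcal S$. It is smaller than $U$ at $x_0$, a contradiction.
\end{proof}

In the following lemma, the second inequality in \eqref{bern} is the Bernstein-type gain.

\begin{lemma}\label{lemdouble}
Let $u_1,u_2\in\dot C^\beta$ satisfy $0<\sup(u_1-u_2)<\infty$, and let $\sigma>0$. There is a constant $C_\sigma$ such that, for every $\eta>0$, one can find points $\bar x,\bar y\in\{u_1>u_2\}$ and functions $A,B\in C(\Sph)$ with
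\begin{equation}\label{bern}
A\leq B,\qquad A\leq\sigma+C_\sigma(B-A),
\end{equation}
and with the following property. If $\F u_1\geq c$ near $\bar x$, then $F(A)\geq c-\eta$. If $\F u_2\leq c$ near $\bar y$, then $F(B)\leq c+\eta$. The same holds for $\F^\pm$ and $F^\pm$.
\end{lemma}

\begin{proof}
Let $m=\sup(u_1-u_2)$ and $\chi(x)=\kappa(1+|x|^2)^{\beta/2}$ with $\kappa\in(0,1)$. Then $[\chi]_\beta\leq1$ and $|\I_\xi\chi|\leq C\kappa$. For small $\kappa$ the function
\[
u_1(x)-\chi(x)-u_2(y)-K|x-y|^2
\]
has a global maximum, at least $m/2$, at some $(\bar x,\bar y)$. Since $K|\bar x-\bar y|^2\leq m+[u_2]_\beta|\bar x-\bar y|^\beta$, we can fix $K$, independent of $\kappa$, so that $[u_i]_\beta|\bar x-\bar y|^\beta<m/2$ for $i=1,2$. Then $u_1>u_2$ at both points.

For $\xi\in\Sph$ put $a(\tau)=\delta(u_1-\chi,\bar x,\tau\xi)$ and $b(\tau)=\delta(u_2,\bar y,\tau\xi)$. Write $d\omega=\tau^{-1-2s}d\tau$, and let
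\[
A(\xi)=\int_\rho^\infty a\,d\omega,\qquad B(\xi)=\int_\rho^\infty b\,d\omega .
\]
Use $\chi+K|\cdot-\bar y|^2$ and $-K|\bar x-\cdot|^2$ as test functions. The resulting expressions \eqref{test} differ from $A$ and $B$ by at most $C(\kappa+\rho^{2-2s})$. This gives the last assertions if $\kappa$ and $\rho$ are small.

By maximality and H\"older continuity,
\begin{equation}\label{ab}
a(\tau)-b(\tau')\leq2K(\tau-\tau')^2,\qquad |a(\tau)|+|b(\tau)|\leq C\tau^\beta\qquad(\tau,\tau'\geq0),
\end{equation}
with $C$ independent of $\kappa$. In particular $a\leq b$ and $A\leq B$. Let $0<t\leq\frac12$, $\theta=1-t$, $\rho\leq\frac12$, $R\geq1$, and $Q=\int_\rho^Ra\,d\omega$. We use \eqref{ab} with $\tau'=0$ on $(\rho,\rho/\theta)$ and with $\tau'=\theta\tau$ on $(\rho/\theta,R)$. A change of variables gives
\[
Q\leq Ct\rho^{2-2s}+\theta^{2s}\int_\rho^{\theta R}b\,d\omega+Ct^2R^{2-2s}.
\]
Moreover $\int_\rho^{\theta R}b\,d\omega\leq Q+(B-A)+CtR^{\beta-2s}$. Since $1-\theta^{2s}\geq st$ and $A\leq Q+CR^{\beta-2s}$, we obtain
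\[
A\leq\frac{B-A}{st}+C\big(R^{\beta-2s}+tR^{2-2s}+\rho^{2-2s}\big).
\]
Choose $R$ large, then $t$ small, depending on $\sigma$ but not on $\eta$. Then \eqref{bern} holds for all small $\rho$, with $C_\sigma=1/(st)$.
\end{proof}

\begin{lemma}\label{lemscale}
Assume $(H_\beta)$. If $\F u=0$ in $\R^N$ and $|u|\leq C(1+|x|)^\gamma$ with $0\leq\gamma<\beta$, then $u$ is constant.
\end{lemma}

\begin{proof}
Let $\zeta$ be a compactly supported cutoff equal to $1$ in $B_2$. For $R\geq1$ the function $v=\zeta R^{-\gamma}u(R\,\cdot)$ satisfies $|v|\leq C$ in $\R^N$ and $|\F v|\leq C$ in $B_1$, uniformly in $R$. By $(H_\beta)$, the $\beta$-H\"older seminorm of $u$ in $B_{R/2}$ is at most $CR^{\gamma-\beta}$. Let $R\to\infty$.
\end{proof}

\section{Proof of the interior regularity}

We first show that the equation splits.

\begin{proposition}\label{propsplit}
Every solution $u\in\dot C^\beta$ of $\F u=0$ in $\R^N$ satisfies \eqref{split}.
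\end{proposition}

\begin{proof}
By symmetry it is enough to prove that $\F^+u\leq\varepsilon$ for every $\varepsilon>0$. Let $U$ be given by Lemma \ref{lemenv} for the operator $\F^+$, the obstacle $u$ and $c=\varepsilon$. Thus $U\geq u$, the difference $U-u$ is bounded, and
\begin{equation}\label{U}
\F^+U\leq\varepsilon\ \text{ in }\R^N,\qquad \F^+U\geq\varepsilon\ \text{ in }\{U>u\}.
\end{equation}
We have to show that $U=u$.

\emph{Step 1: $\F^-U\geq-\varepsilon$ in $\R^N$.} Let $\varepsilon'>\varepsilon$. Apply Lemma \ref{lemenv} to $-U$ and the family $\N$. We obtain the greatest function $w\leq U$ such that $U-w$ is bounded and $\F^-w\geq-\varepsilon'$ in $\R^N$. It belongs to $\dot C^\beta$, and $\F^-w\leq-\varepsilon'$ in $\{w<U\}$.

Let $\mu\in\M$ and $t>0$. By Lemma \ref{lemlin} and \eqref{U},
\[
P_t^\mu w-\varepsilon t\leq P_t^\mu U-\varepsilon t\leq U,\qquad \F^-(P_t^\mu w)\geq-\varepsilon'.
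\]
Also $P_t^\mu w-U$ is bounded. The maximality of $w$ gives $P_t^\mu w-\varepsilon t\leq w$. Hence $\F^+w\leq\varepsilon$ in $\R^N$, and so
\[
\F w\leq\varepsilon-\varepsilon'<0\quad\text{in }\{w<U\}\supset\{w<u\}.
\]
If $\sup(u-w)>0$, Lemma \ref{lemdouble} would give $-\eta\leq F(A)\leq F(B)\leq\varepsilon-\varepsilon'+\eta$ for every $\eta>0$, which is impossible. So $w\geq u$. Since $\F^+w\leq\varepsilon$, the minimality of $U$ yields $w=U$. Thus $\F^-U\geq-\varepsilon'$, and we let $\varepsilon'\to\varepsilon$.

\emph{Step 2: $U=u$.} Otherwise we apply Lemma \ref{lemdouble} with $u_1=U$, $u_2=u$ and $\sigma=\varepsilon/(2\Lambda)$. By \eqref{U}, Step 1 and the equation for $u$,
\[
F^+(A)\geq\varepsilon-\eta,\qquad F^-(A)\geq-\varepsilon-\eta,\qquad F^+(B)+F^-(B)\leq\eta .
\]
Since $F^-(B)\geq F^-(A)$, we get $F^+(B)\leq\varepsilon+2\eta$. Let $\mu\in\M$ attain the maximum in $F^+(A)$. Then $\int(B-A)\,d\mu\leq3\eta$. Integrating the second inequality in \eqref{bern} against $\mu$, we find
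\[
\varepsilon-\eta\leq\frac\varepsilon2+3C_\sigma\eta .
\]
This is false for small $\eta$.
\end{proof}

Next we reduce the number of variables.

\begin{proposition}\label{propred}
If $\F u=0$ has a nonconstant entire solution in $\dot C^\beta$, then $\dot C^\beta$ contains a reduced solution.
\end{proposition}

\begin{proof}
Normalize $[u]_\beta=1$. Translate and rescale along a sequence of pairs of points whose H\"older quotient tends to $1$, and pass to the limit. This shows that, for some unit vector $z$, the set
\[
\mathcal U=\{u:\ \F u=0\text{ in }\R^N,\ [u]_\beta\leq1,\ u(0)=0,\ u(z)=1\}
\]
is nonempty. It is compact for locally uniform convergence.

\emph{Step 1.} We claim that for each $u\in\mathcal U$ there are $\mu\in\M$ and $\nu\in\N$ such that
\begin{equation}\label{slide}
u(\cdot+t\xi)\in\mathcal U\qquad\text{for all $t\in\R$ and $\xi\in\operatorname{supp}\mu\cup\operatorname{supp}\nu$.}
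\end{equation}
The function $|x|^\beta$ touches $u$ from above at $z$, and $1-|x-z|^\beta$ touches $u$ from below at $0$. Set
\[
A_\rho(\xi)=\int_\rho^\infty\frac{\delta(u,z,\tau\xi)}{\tau^{1+2s}}\,d\tau,\qquad B_\rho(\xi)=\int_\rho^\infty\frac{\delta(u,0,\tau\xi)}{\tau^{1+2s}}\,d\tau .
\]
The equation gives $F(B_\rho)-F(A_\rho)\leq C\rho^{2-2s}$ for small $\rho$. On the other hand
\[
B_\rho(\xi)-A_\rho(\xi)=\int_{|t|>\rho}\frac{D(t\xi)}{|t|^{1+2s}}\,dt,\qquad D(p):=1-u(z+p)+u(p)\geq0 .
\]
So both differences $F^\pm(B_\rho)-F^\pm(A_\rho)$ are nonnegative, and therefore both tend to zero.

Let $\mu_\rho$ attain $F^+(A_\rho)$ and let $\nu_\rho$ attain $F^-(B_\rho)$. Then
\[
\int(B_\rho-A_\rho)\,d(\mu_\rho+\nu_\rho)\leq F(B_\rho)-F(A_\rho)\to0 .
\]
Let $\mu,\nu$ be weak limits along a sequence $\rho\to0$. The functions $B_\rho-A_\rho$ are continuous, nonnegative and increase as $\rho$ decreases. Hence they all vanish on the supports of $\mu$ and $\nu$. For $\xi$ in these supports we conclude that $D(t\xi)=0$ for all $t$.

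For such $\xi$, the function $h(t)=u(t\xi)$ satisfies
\[
h(t')-h(t)=u(z+t'\xi)-u(t\xi)-1\leq|z+(t'-t)\xi|^\beta-1 .
\]
Exchanging $t$ and $t'$, we see that $h$ is differentiable, with constant derivative $\beta z\cdot\xi$. Since $h$ grows sublinearly, $h\equiv0$. Thus $u(t\xi)=0$ and $u(z+t\xi)=1$, which is \eqref{slide}.

\emph{Step 2.} Let $\phi$ be the standard Gaussian and $J(u)=(u*\phi*\phi)(0)$. This functional is continuous on $\mathcal U$. Let $u$ minimize it, let $\mu_0\in\M$ be given by Step 1, and put $v=u*\phi$. By \eqref{slide}, $(v*\phi)(t\xi)\geq(v*\phi)(0)$ for $\xi\in\operatorname{supp}\mu_0$. Therefore
\[
0\leq L_{\mu_0}(v*\phi)(0)=\int\phi\,L_{\mu_0}v\,dx .
\]
By Proposition \ref{propsplit} and Lemma \ref{lemlin}, $L_{\mu_0}v\leq0$. Since $\phi>0$, it follows that $L_{\mu_0}v\equiv0$. By the Liouville theorem of \cite{RS}, $v$ is constant on every translate of $\spn{\mu_0}$. Convolution with $\phi$ is injective, so $u$ is invariant along $\spn{\mu_0}$.

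The set $\mathcal U'$ of elements of $\mathcal U$ that are invariant along $\spn{\mu_0}$ is thus nonempty and compact. It is preserved by the translations in \eqref{slide}. Now let $u$ maximize $J$ on $\mathcal U'$, and let $\nu_0\in\N$ be given by Step 1. The same argument, with $L_{\nu_0}v\geq0$, shows that $u$ is invariant along $\spn{\nu_0}$ as well. By Proposition \ref{propsplit}, it is a reduced solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\beta<\beta^*$. By Proposition \ref{propred}, entire solutions in $\dot C^\beta$ are constant.

\emph{Step 1: the a priori estimate.} Let $U\in\dot C^\beta$ satisfy $|U|\leq1$ in $\R^N$ and $|\F U|\leq1$ in $B_{3/4}$. Put $d(x)=(\frac34-|x|)_+$ and
\[
Q=\sup_{x\neq y}\ \min\{d(x),d(y)\}^\beta\,\frac{|U(x)-U(y)|}{|x-y|^\beta}<\infty .
\]
We claim that $Q$ is bounded independently of $U$. If not, take $U_k$ with $Q_k\to\infty$, and points $x_k,y_k$ at which the quotient is at least $Q_k/2$. Let $r_k=|x_k-y_k|$ and $R_k=\min\{d(x_k),d(y_k)\}/r_k$. Then $Q_k\leq4R_k^\beta$, so $R_k\to\infty$. Define
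\[
v_k(x)=\frac{R_k^\beta}{Q_k}\big(U_k(y_k+r_kx)-U_k(y_k)\big).
\]
In $B_{R_k/2}$ the $\beta$-H\"older seminorm of $v_k$ is at most $2$, and $|\F v_k|\leq R_k^\beta r_k^{2s}/Q_k\to0$. Outside this ball $|v_k|\leq2R_k^\beta/Q_k\leq|x|^\beta$ for large $k$. Finally, $v_k(0)=0$ and $|v_k|\geq\frac12$ at some point of $\Sph$. A subsequence converges to a nonconstant entire solution in $\dot C^\beta$, a contradiction.

\emph{Step 2: approximation.} Let $u$ be as in $(H_\beta)$, with $\|u\|_\infty+C_0\leq1$. After multiplying by a cutoff equal to $1$ in $B_2$, we may assume that $u$ is uniformly continuous, $|u|\leq1$, and $|\F u|\leq C_1$ in $B_1$. Here $C_1$ depends only on $s$ and $\Lambda$. Let
\[
g_j(x)=\sup_{p}\{u(x+p)-j|p|\}-\varepsilon_j,
\]
where $\varepsilon_j\to0$ is chosen so that $u-\varepsilon_j\leq g_j\leq u$. The function $g_j$ is bounded and Lipschitz, and $\F g_j\geq-C_1$ in $B_{3/4}$ for large $j$.

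Take a smooth $\chi\geq0$ with $\chi=0$ in $B_{3/4}$ and $\chi=2$ outside $B_{7/8}$. The function $w=\min\{u+\chi,1\}$ lies above $g_j$ and satisfies $\F w\leq C_2$ in $\R^N$, for some $C_2>C_1$ independent of $u$. Let $U_j\in\dot C^\beta$ be given by Lemma \ref{lemenv}, with obstacle $g_j$ and $c=C_2$. Then $g_j\leq U_j\leq w$, so $U_j\to u$ in $B_{3/4}$.

We also have $|\F U_j|\leq C_2$ in $B_{3/4}$. Indeed, the lower bound follows from Lemma \ref{lemenv} where $U_j>g_j$. Where $U_j=g_j$, a test function touching $U_j$ from above also touches $g_j$. Applying Step 1 to a fixed multiple of $U_j$ and letting $j\to\infty$, we obtain $(H_\beta)$.

\emph{Step 3: optimality.} If $\beta^*<\beta<\bar\beta$, there is a reduced solution $u\in\dot C^\gamma$ with $\gamma<\beta$. Mollifying, we may assume that it is smooth. Then \eqref{split} and $L_{\mu_0}u=L_{\nu_0}u=0$ give $\F u=0$. By Lemma \ref{lemscale}, $(H_\beta)$ fails. The formula for $\N=\{0\}$ follows from Lemma \ref{lemprof} applied to $-u$, and from the fact that the opposite of a profile for $(\M,\spn{\mu})$ is a reduced solution.
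\end{proof}

\section{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{th1}]
Clearly (i) implies (ii).

\medskip
\noindent\textbf{(ii) implies (iii).} By symmetry, suppose that $\alpha(\M,V)=0$, where $V=\spn{\mu_0}+\spn{\N}$ and $\mu_0\in\M$. Let $x'$ denote the component of $x$ orthogonal to $V$. There are profiles $\Phi_k$ of degrees $\beta_k\to0$, normalized so that $\max_{\Sph}\Phi_k=\Phi_k(\theta_k)=1$. Thus $0\leq\Phi_k\leq|x'|^{\beta_k}$. Put
\[
w=(4-|x'|^2)_+,\qquad u_k=w-\min\{\Phi_k,2\}=w-\Phi_k+(\Phi_k-2)_+ .
\]
For $x\in B_1$ we have $\delta(w,x,p)\leq-2\min\{|p'|^2,1\}$, and so $\I_\xi w(x)\leq-c|\xi'|^{2s}$. The function $(\Phi_k-2)_+$ vanishes for $|x'|\leq2^{1/\beta_k}$, so $\I_\xi(\Phi_k-2)_+\leq o(1)|\xi'|^{2s}$ in $B_1$. Hence $\F^+u_k\leq0$ in $B_1$ for large $k$.

Since $u_k$ is invariant along $V$, the function \eqref{test} is nonnegative on $V\cap\Sph$ for tests from above, and nonpositive there for tests from below. The measure $\mu_0$ and all $\nu\in\N$ are supported in $V$. It follows that $\F u_k=0$ in $B_1$. But $|u_k|\leq4$ and $u_k(0)-u_k(\beta_k\theta_k)\geq\beta_k^{\beta_k}\to1$. So (ii) fails.

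\medskip
\noindent\textbf{(iii) implies (i).} By Theorem \ref{th2} it suffices to prove that $\beta^*>0$. Suppose instead that there are reduced solutions $u_k$ with $[u_k]_{\beta_k}=1$ and $\beta_k\to0$, invariant along $W_k=\spn{\mu_k}+\spn{\nu_k}$. After translating, rescaling and adding a constant, we have
\begin{equation}\label{norm}
u_k(0)=0,\qquad u_k(z_k)\to1\quad\text{for some $z_k$ with }|z_k|=\beta_k .
\end{equation}
Along a subsequence, the $W_k$ have constant dimension and converge to a subspace $W$. Also $\mu_k\to\mu_0\in\M$ and $\nu_k\to\nu_0\in\N$, and both limits are supported in $W$. Set
\[
V^+=W+\spn{\M},\qquad V^-=W+\spn{\N},\qquad V^0=V^+\cap V^- .
\]
Since $V^-\supset\spn{\mu_0}+\spn{\N}$ and $V^+\supset\spn{\nu_0}+\spn{\M}$, condition (iii) allows us to fix
\begin{equation}\label{beta}
0<\beta<\min\{\alpha(\M,V^-),\alpha(\N,V^+)\}.
\end{equation}
We have $V^++V^-=\R^N$. Otherwise $|x\cdot e|^\beta$, with $e\perp V^++V^-$, would be a profile for $(\M,V^-)$.

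Choose subspaces $S^+\subset\spn{\M}$ and $S^-\subset\spn{\N}$ with $V^\pm=S^\pm\oplus W$. For large $k$ the sums $V_k^\pm=S^\pm\oplus W_k$ are direct, with uniformly bounded projections, and $V_k^\pm\to V^\pm$. Because $V^++V^-=\R^N$, the subspaces $V_k^0=V_k^+\cap V_k^-$ have the dimension of $V^0$ and converge to it.

\emph{Step 1: the extreme values spread.} We claim that
\begin{equation}\label{spread}
u_k(z_k+\cdot)\to1\ \text{ in }L^1_{\rm loc}(\spn{\N}),\qquad u_k\to0\ \text{ in }L^1_{\rm loc}(\spn{\M}).
\end{equation}
(On a trivial subspace this is just \eqref{norm}.) Let $\bar\nu$ be a finite sum of elements of $\N$ with $\spn{\bar\nu}=\spn{\N}$, and let $p_t$ be the law defining $P_t^{\bar\nu}$. We have $u_k\leq|x|^{\beta_k}$ and, by Lemma \ref{lemlin}, $P_t^{\bar\nu}u_k\geq u_k$. Hence
\[
0\leq\int\big(|z_k+y|^{\beta_k}-u_k(z_k+y)\big)\,dp_t(y)\leq\int|z_k+y|^{\beta_k}dp_t(y)-u_k(z_k).
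\]
By dominated convergence $|z_k+\cdot|^{\beta_k}\to1$ in $L^1(p_t)$. As the first integrand is nonnegative, $u_k(z_k+\cdot)\to1$ in $L^1(p_t)$. For large $t$ the density of $p_t$ is bounded below on any given ball of $\spn{\N}$. This proves the first limit. The second follows in the same way from $u_k\geq u_k(z_k)-|x-z_k|^{\beta_k}$ and the inequalities $L_\mu u_k\leq0$.

\emph{Step 2: averaging in the common directions.} Let $\phi_k$ be the probability measure on $V_k^0$ with a fixed smooth radial density supported in the unit ball (the Dirac mass if $V^0=\{0\}$). Put $v_k=u_k*\phi_k$. Then $v_k$ satisfies \eqref{split}, $[v_k]_{\beta_k}\leq1$, and
\begin{equation}\label{lip}
|v_k(x+h)-v_k(x)|\leq C|h|\qquad\text{for }h\in V_k^0,
\end{equation}
with $C$ independent of $k$.

Let $\pi_k:V_k^-\to S^-$ be the projection along $W_k$. By invariance,
\[
v_k(x)=\int u_k(x-\pi_kh)\,d\phi_k(h),
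\]
where the vectors $\pi_kh\in\spn{\N}$ are uniformly bounded. By Fubini's theorem, the first limit in \eqref{spread} also holds for $v_k$. Using $V_k^+$ instead, so does the second. Hence there are points $x_k,y_k\to0$ such that
\begin{equation}\label{jump}
v_k(x_k)-v_k(y_k)\to1 .
\end{equation}

\emph{Step 3: a second blow-up.} Consider
\[
\Omega_k(z)=\sup_x\{v_k(x+z)-v_k(x)\}=\sup_x\{v_k(x)-v_k(x-z)\},\qquad\Theta_k=\big(\Omega_k-\tfrac12\big)_+ .
\]
The first formula shows that $L_\nu\Theta_k\geq0$ for all $\nu\in\N$. The second shows that $L_\mu\Theta_k\geq0$ for all $\mu\in\M$. Moreover $\Theta_k$ is continuous, vanishes near the origin, is at most $|z|^{\beta_k}$, and satisfies \eqref{lip}.

For large $k$ the maximum $m_k$ of $\Theta_k(z)/|z|^\beta$ is attained at some $\zeta_k\neq0$. By \eqref{jump}, $m_k\to\infty$. Since $m_k\leq|\zeta_k|^{\beta_k-\beta}$, we get $r_k:=|\zeta_k|\to0$. Define
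\[
\Psi_k(z)=\sup_p\left\{\frac{\Theta_k(r_k(z+p))}{m_kr_k^\beta}-|p|^\beta\right\}.
\]
Then $0\leq\Psi_k\leq|z|^\beta$, $[\Psi_k]_\beta\leq1$ and $\Psi_k(\zeta_k/r_k)=1$. The function $\Psi_k$ is a subsolution for every measure in $\M\cup\N$, and its Lipschitz constant along $V_k^0$ is at most $Cr_k^{1-\beta}/m_k\to0$. A subsequence converges to a nonconstant $\Psi\in\dot C^\beta$, invariant along $V^0$, with
\[
L_\mu\Psi\geq0,\qquad L_\nu\Psi\geq0\qquad\text{for all }\mu\in\M,\ \nu\in\N .
\]
Mollifying, we may assume that $\Psi$ is smooth.

\emph{Step 4: conclusion.} Fix $x$ and define $\Psi_x(y^++y^-)=\Psi(x+y^+)$ for $y^\pm\in V^\pm$. This is well defined on $\R^N$, because $\Psi$ is invariant along $V^+\cap V^-$. The function $\Psi_x$ lies in $\dot C^\beta$ and is invariant along $V^-$. Every $\mu\in\M$ is supported in $V^+$, so $L_\mu\Psi_x\geq0$. By \eqref{beta} and Lemma \ref{lemprof}, $\Psi_x$ is constant. Thus $\Psi$ is invariant along $V^+$. By symmetry it is invariant along $V^-$. Hence $\Psi$ is constant, a contradiction.
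\end{proof}

\section{Applications: examples and Liouville property}\label{secapp}

We recall from \cite[Lemma 3.6]{BGT} that the one-dimensional operator maps $|t|^\gamma$, $0<\gamma<2s$, to $c(\gamma)|t|^{\gamma-2s}$ for $t\neq0$, where $c(\gamma)$ has the sign of $\gamma-(2s-1)$.

\begin{lemma}\label{lem1d}
Let $\beta<2s-1$ and $u\in\dot C^\beta$. If $\I_\xi u\geq0$ in $\R^N$, or $\I_\xi u\leq0$ in $\R^N$, then $u$ is invariant along $\xi$.
\end{lemma}

\begin{proof}
We may assume that $u$ is smooth and $\I_\xi u\geq0$. Take $\gamma\in(\beta,2s-1)$. If $u(x+t\xi)>u(x)$ for some $x$ and $t$, then for small $\varepsilon>0$ the function $t\mapsto u(x+t\xi)-\varepsilon|t|^\gamma$ has a global maximum at some $t_0\neq0$. There $\I_\xi u\leq\varepsilon c(\gamma)|t_0|^{\gamma-2s}<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
If \eqref{S} holds, both exponents in (iii) equal $\bar\beta$, and Theorems \ref{th1} and \ref{th2} give $\beta^*>0$. Suppose instead that, say, a unit vector $e$ is orthogonal to $V=\spn{\mu}+\spn{\N}$. For $(2s-1)_+<\beta<\bar\beta$, the function $|x\cdot e|^\beta$ is a profile for $(\M,V)$. Indeed $c(\beta)>0$, and no test function touches it from above on $\{x\cdot e=0\}$. Its opposite is a reduced solution, so $\beta^*\leq(2s-1)_+$.
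\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
If a unit vector $e$ is orthogonal to $D_1\cup D_2$, every bounded continuous function of $x\cdot e$ is a solution. If $D_1\cup D_2$ spans $\R^N$ and $\beta<2s-1$, Lemma \ref{lem1d} shows that a function in $\dot C^\beta$ satisfying \eqref{split} is constant. So $\beta^*\geq2s-1$. The last assertion follows from Corollary \ref{cor1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
In the first case, let $u\in\dot C^\beta$ be smooth and satisfy \eqref{split}. Averaging both inequalities over the orthogonal group gives $(-\Delta)^su=0$, so $u$ is constant. Hence $\beta^*=\bar\beta$.

For $\I_k^+$ with $k<N$, condition \eqref{S} fails, so $\beta^*\leq(2s-1)_+$. Let $\beta<2s-1$, and let $u\in\dot C^\beta$ be a smooth reduced solution, invariant along the span $V$ of a frame $\xi_1,\dots,\xi_k$. For a unit vector $e\perp V$, the frame $e,\xi_2,\dots,\xi_k$ gives $\I_eu\leq0$. By Lemma \ref{lem1d}, $u$ is constant, a contradiction. The operator $\I_k^-$ is treated by changing $u$ into $-u$.
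\end{proof}

The following examples show that the full criterion is needed when $s>\frac12$. Let $N=3$, $x'=(x_1,x_2)$ and $\N=\{0\}$, and let $\sigma$ be the uniform probability on the horizontal unit circle $\mathbb S^1$. Since $|x'|^\beta$ is strictly subharmonic in the plane, $L_\sigma|x'|^\beta>0$ for $x'\neq0$.

First take $\M=\{\delta_{e_3},\sigma\}$. Then $\spn{\M}=\R^3$, but $|x'|^\beta$ is a profile for $(\M,\R e_3)$ for every $\beta$. So $\beta^*=0$, and there is no modulus of continuity.

Next take $\M=\{\delta_{e_3}\}\cup\{\delta_\xi+\varepsilon\sigma:\xi\in\mathbb S^1\}$ with $\varepsilon>0$. The subspaces $\spn{\mu}$ are the horizontal plane and $\R e_3$. The first has exponent $2s-1$, by Lemma \ref{lem1d} and the sign of $c$. For the second, taking a supremum over horizontal rotations shows that a profile of degree $\beta$ exists if and only if $|x'|^\beta$ is one. This means that
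\[
q(\beta):=\frac1\beta\Big(\min_{\xi\in\mathbb S^1}\I_\xi|x'|^\beta+\varepsilon L_\sigma|x'|^\beta\Big)\Big|_{x=e_1}\geq0 .
\]
The function $q$ is strictly increasing, because $(r^\beta-1)/\beta$ is so for $r\neq1$. Given $\beta_0\in(0,2s-1)$, the minimum is negative at $\beta=\beta_0$, so we can choose $\varepsilon$ with $q(\beta_0)=0$. Theorem \ref{th2} then gives $\beta^*=\beta_0$.

\begin{proof}[Proof of Theorem \ref{th3}]
By Theorems \ref{th1} and \ref{th2}, $\beta^*>0$ and $(H_\beta)$ holds for every $\beta<\beta^*$. Choose $\beta\in(\gamma_+,\beta^*)$ and apply Lemma \ref{lemscale}.
\end{proof}

\end{document}
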